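\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{What contracts the diagonal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Gounelas characterised, in terms of the Albanese morphism, the smooth complex projective
varieties $X$ whose diagonal is sent to a point by some birational morphism from $X\times X$. We
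give a short and self-contained proof of their theorem, in which each of the two substantial
implications is reduced to one identity between K\"unneth components. The first identity also shows
that every contraction of the diagonal to a point factors through the Stein factorisation of the
difference map, as they asked. The second gives a new proof of the theorem of Debarre on which their
argument relies.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective variety $X$ of dimension $n$, with diagonal
$\Delta_X\subset X\times X$. This note concerns a problem that Chen and Gounelas \cite{CG} learnt
from Lazarsfeld.

\begin{Question}\label{question}
For which $X$ is there a birational morphism $f\colon X\times X\to Y$ onto a projective variety
which is constant on $\Delta_X$?
\end{Question}

The diagonal of such an $X$ is called \textit{contractible to a point}. There is a natural candidate
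for $f$, considered already by Lehmann and Ottem \cite[\S5.3]{LO}. If $\alpha\colon X\to A=\Alb(X)$
is the Albanese morphism, then the \textit{difference map}
\[
\lambda\colon X\times X\longrightarrow A,\qquad (x,y)\longmapsto\alpha(x)-\alpha(y),
\]
sends $\Delta_X$ to the origin. The main result of \cite{CG} says that this candidate decides
Question~\ref{question}. Our aim is a simpler proof of it.

\begin{Theorem}[{Chen--Gounelas \cite[Theorem 1.4]{CG}}]\label{thm:main}
The following conditions on $X$ are equivalent.
\begin{enumerate}
\item[(A)] $\Delta_X$ is contractible to a point.
\item[(B)] $\dim\lambda(X\times X)=2n$.
\item[(C)] We have $\dim\alpha(X)=n$ and $\dim A\ge2n$, and each abelian subvariety $B\subset A$
satisfies
\[
\dim B\ge2\dim\bigl((B+a)\cap\alpha(X)\bigr)\quad\text{for general }a\in\alpha(X).
\]
\item[(D)] For general $(x,y)\in X\times X$, evaluation of $1$-forms gives a surjection
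\[
\ev_{x,y}\colon H^0(\Omega^1_X)\longrightarrow T^*_xX\oplus T^*_yX.
\]
Equivalently, the map $\bigwedge^nH^0(\Omega^1_X\otimes I_x)\to H^0(K_X)$ is non-zero, where $I_x$
is the ideal sheaf of a general point $x\in X$.
\end{enumerate}
\end{Theorem}

The content lies in (A)~$\Rightarrow$~(B) and (C)~$\Rightarrow$~(B). In \cite{CG}, the former is
proved by splitting $\operatorname{Pic}_\QQ(X\times X)$ with the help of Hodge theory, forming
auxiliary divisors from the summands, and computing their intersections with the fibres of
$\lambda$ \cite[Lemmas 3.1, 3.2 and Proposition 3.3]{CG}. The latter is deduced from a theorem of
Debarre on sums of subvarieties of an abelian variety \cite[Th\'eor\`eme VIII.2.2]{Debarre}, which is
quoted there without proof.

Here is our method in brief. For (A)~$\Rightarrow$~(B), we borrow from \cite{CG} the use of the
K\"unneth formula and the idea of symmetrising the pullback of an ample class. The rest of their
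argument is replaced by the factorisation
\[
a_1b_2+a_2b_1-a_1b_1-a_2b_2=-(a_1-a_2)(b_1-b_2),
\]
where $a,b\in H^*(X,\QQ)$ and a subscript $i$ denotes pullback from the $i$-th factor. (Products like the
one on the right occur in \cite[\S3]{LO} for another purpose.) It shows that a symmetric class of
degree two which vanishes on $\Delta_X$ is a pullback under $\lambda$. We never need to know that a
K\"unneth component is algebraic.

For (C)~$\Rightarrow$~(B), we prove Debarre's theorem directly. Given subvarieties $U,V\subset A$,
we read the equality
\[
tu+(u+v)=(t+1)u+v\qquad(u\in U,\ v\in V,\ t\in\ZZ)
\]
in homology and take the coefficient of $t^2$. This leads to a formula for
$\dim\lambda(X\times X)$ containing both directions of (B)~$\Leftrightarrow$~(C).

\begin{Remark}
For simple abelian varieties the theorem on sums goes back to Barth, with a short proof due
independently to Prasad \cite{Prasad} and Debarre; see \cite[\S\S1--2]{DM} for the history. We share
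the starting point of that proof, a curve in a fibre of the sum map. From there it proceeds by
tangent spaces: one shows that the tangent lines of a curve span the Lie algebra of the abelian
subvariety which it generates, and if $A$ is not simple one must then pass from tangency to
invariance. Debarre and Moonen \cite{DM} treat absolutely simple abelian varieties in any
characteristic using perverse sheaves; see also \cite[Proposition 2.4]{Podelski} for a related
statement. Our argument needs neither tangent spaces nor sheaves, and we have not found it in the
literature. Separating degrees in cohomology by multiplication by integers is itself a standard
device, due to Lieberman (see \cite[Appendix to \S2]{Kleiman}).
\end{Remark}

The proof yields a little more. Denote by $\lambda_\St\colon X\times X\to S$ the first map in the
Stein factorisation of $\lambda$. The next statement answers \cite[Question 1.7]{CG}, of which a
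special case is \cite[Lemma 2.15]{CG}.

\begin{Theorem}\label{thm:factor}
Every morphism $f\colon X\times X\to Y$ to a projective variety which is constant on $\Delta_X$
factors through $\lambda_\St$.
\end{Theorem}

We also recover the criterion for contractions whose image of the diagonal has positive dimension.

\begin{Theorem}[{\cite[Theorem 1.6]{CG}}]\label{thm:relative}
A birational morphism $f\colon X\times X\to Y$ with $Y$ projective and $\dim f(\Delta_X)=m$ exists
exactly when $X$ has a surjective morphism to an $m$-dimensional projective variety whose general
fibre $F$ satisfies $\dim\lambda(F\times F)=2\dim F$.
\end{Theorem}

\textbf{Notation:} Varieties, including curves, are integral, and subvarieties are closed. Homology
and cohomology have rational coefficients. We write $p_1,p_2$ for the projections of $X\times X$,
$\sigma$ for the exchange of its factors, and $\delta\colon X\to X\times X$ for the diagonal
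embedding. For a subvariety $Z$ of an abelian variety, $\Stab(Z)$ is the closed subgroup
$\{a: a+Z=Z\}$.

\section{Examples in low dimension}

We first show what the two computations amount to in the smallest cases. Nothing in this section is
used later.

\subsection{Curves}
Let $X$ be a curve of genus $g$, and let $F_i$ be a fibre of $p_i$. Since $\Delta_X^2=2-2g$,
Lemma~\ref{lem:swap} applied to the diagonal says that the class of
\[
\Delta_X+(g-1)(F_1+F_2)
\]
comes from the Jacobian. Classically, this is the pullback of the theta divisor, so the lemma
extends a familiar formula. The square of this class is $2g(g-1)$, in agreement with the fact that
(B) holds precisely for $g\ge2$.

\subsection{Surfaces}
As $\alpha(X)$ lies in no translate of a proper abelian subvariety, for $n=2$ condition (C) says
that $\dim A\ge4$ and that $\alpha(X)$ is a surface not invariant under any elliptic curve in $A$.
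To derive (B), one has to understand when two surfaces $U,V\subset A$ can have a threefold $Z$ as
their sum. In that case $C=U\cap(z-V)$ has dimension one for general $z\in Z$. If $s$ denotes
addition, the coefficient of $t^2$ in \eqref{eq:shear} below reads
\[
s_*[C\times Z]=6\,s_*[U\times V]=0.
\]
So $C+Z$ is again three-dimensional, which forces $\Stab(Z)$ to be infinite.

\section{Proofs}

Besides the K\"unneth formula and Stein factorisation, we use the following textbook facts.
\begin{enumerate}
\item[(i)] The map $\alpha^*\colon H^1(A)\to H^1(X)$ is an isomorphism.
\item[(ii)] Morphisms $u,v$ to an abelian variety satisfy $(u-v)^*=u^*-v^*$ on $H^1$, and
multiplication by $t\in\ZZ$ acts as $t^j$ on its $j$-th homology group.
\item[(iii)] A non-zero effective cycle on a projective variety has non-zero homology class. Hence a
morphism of projective varieties kills the class of an effective $k$-cycle if and only if the image
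of its support has dimension less than $k$.
\end{enumerate}

\begin{Lemma}\label{lem:swap}
For each $h\in H^2(X\times X)$ there is a class $\theta\in H^2(A)$ with
\[
h+\sigma^*h-p_1^*\delta^*h-p_2^*\delta^*h=\lambda^*\theta.
\]
\end{Lemma}

\begin{proof}
Write $a_i=p_i^*a$ for $a\in H^*(X)$. By the K\"unneth formula we may take $h=a_1b_2$ with
$\deg a+\deg b=2$. The left hand side is then
\[
a_1b_2+a_2b_1-a_1b_1-a_2b_2=-(a_1-a_2)(b_1-b_2).
\]
This is zero if $a$ or $b$ has degree $0$. Otherwise $a=\alpha^*a'$ and $b=\alpha^*b'$ with
$a',b'\in H^1(A)$ by (i), and it equals $-\lambda^*(a'b')$ by (ii).
\end{proof}

The second lemma is an equivalent form of \cite[Th\'eor\`eme VIII.2.2]{Debarre} for abelian
varieties. In it, $A$ may be any abelian variety.

\begin{Lemma}\label{lem:sum}
Let $U,V\subset A$ be subvarieties whose sum $Z=U+V$ has finite stabiliser. Then
$\dim Z=\dim U+\dim V$.
\end{Lemma}

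\begin{proof}
Suppose that $d=\dim Z<\dim U+\dim V$. The fibres $U\cap(z-V)$ of $U\times V\to Z$ then have
positive dimension, so they all meet a given hyperplane section of $U$. Thus $Z=U'+V$ for some
component $U'$ of this section. Cutting $U$ down in this way, we may assume $\dim U+\dim V=d+1$.

For $t\in\ZZ$ put $s_t(a,b)=ta+b$, and let $s=s_1$. Consider the copy
$G=\{(u,u+v)\}\subset A\times Z$ of $U\times V$, and decompose its class as
\[
[G]=\sum_{j\ge2}\xi_j,\qquad \xi_j\in H_j(A)\otimes H_{2d+2-j}(Z).
\]
Since $s_t(u,u+v)=s_{t+1}(u,v)$, facts (ii) and (iii) give
\begin{equation}\label{eq:shear}
\sum_jt^js_*\xi_j=(s_t)_*[G]=(s_{t+1})_*[U\times V]=(t+1)^{2\dim U}s_*[U\times V]=0.
\end{equation}
This holds for all $t$, so $s_*\xi_2=0$.

Now $\xi_2=\gamma\otimes[Z]$ for some $\gamma\in H_2(A)$. Intersecting with the pullbacks of $d$
general hyperplane sections of $Z$ and projecting to $A$ sends $\xi_2$ to $(\deg Z)\gamma$ and the
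other $\xi_j$ to zero. Applied to $G$, the same operation produces a non-zero effective $1$-cycle
$\Gamma$ on $A$, made up of general fibres of $G\to Z$. Therefore $[\Gamma]=(\deg Z)\gamma$ and
$s_*[\Gamma\times Z]=0$.

Let $C$ be a component of $\Gamma$. By (iii) the variety $C+Z$ has dimension at most $d$, so it
equals $c+Z$ for every $c\in C$. The infinite set $C-C$ then lies in $\Stab(Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of (A) $\Leftrightarrow$ (B) in Theorem~\ref{thm:main}]
If (B) holds, then $\lambda_\St$ is birational. Its target is finite over $A$, hence projective, and
it is constant on the connected set $\Delta_X\subset\lambda^{-1}(0)$.

Conversely, let $f\colon X\times X\to Y$ be any morphism to a projective variety which is constant
on $\Delta_X$, and let $h$ be the pullback of an ample class. Then $\delta^*h=0$, so
$h+\sigma^*h=\lambda^*\theta$ by Lemma~\ref{lem:swap}. For a curve $C$ contracted by $\lambda$ we
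obtain
\begin{equation}\label{eq:curve}
h\cdot C+h\cdot\sigma(C)=0.
\end{equation}
Both terms are non-negative, so $h\cdot C=0$. In other words, \emph{$f$ contracts every curve that
$\lambda$ contracts}. If $f$ is birational, no such curve passes through a general point, which
gives (B).
\end{proof}

\begin{proof}[Proof of (B) $\Leftrightarrow$ (C) in Theorem~\ref{thm:main}]
Put $U=\alpha(X)$ and $Z=U-U=\lambda(X\times X)$. Given an abelian subvariety $B$, let
$\rho\colon A\to A/B$ be the quotient and let $e_B=\dim((B+a)\cap U)$ for general $a\in U$. Since
$e_B$ is the dimension of a general fibre of $\rho|_U$, and $\rho(Z)=\rho(U)-\rho(U)$, we have
\[
\dim Z\le\dim B+\dim\rho(Z)\le\dim B+2\dim\rho(U)=2\dim U+\dim B-2e_B.
\]
When $B$ is the identity component of $\Stab(Z)$, equality holds twice: first because
$Z=\rho^{-1}(\rho(Z))$, and then by Lemma~\ref{lem:sum}, because $\Stab(\rho(Z))=\Stab(Z)/B$ is
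finite. Hence
\[
\dim\lambda(X\times X)=2\dim U+\min_B\,(\dim B-2e_B).
\]
We have $\dim U\le n$, and $B=0$ shows that the minimum is at most $0$. So (B) holds if and only if
$\dim U=n$ and $\dim B\ge2e_B$ for all $B$. This is (C), the inequality $\dim A\ge2n$ being the case
$B=A$.
\end{proof}

\begin{proof}[Proof of (B) $\Leftrightarrow$ (D) in Theorem~\ref{thm:main}]
This step is formal, and we argue as in \cite{CG}. Every cotangent space of $A$ is identified with
$H^0(\Omega^1_X)$, and the codifferential of $\lambda$ at $(x,y)$ is then
$\omega\mapsto(\omega(x),-\omega(y))$. By generic smoothness, $\dim\lambda(X\times X)$ is the
generic rank of $\ev_{x,y}$. So (B) is equivalent to the first form of (D).

Let $N_x=H^0(\Omega^1_X\otimes I_x)$ be the kernel of the evaluation $\ev_x$ at $x$. Then
$\ev_{x,y}$ is onto if and only if both $\ev_x$ and $\ev_y|_{N_x}$ are onto, while
$\bigwedge^nN_x\to H^0(K_X)$ is non-zero if and only if $\ev_y|_{N_x}$ is onto for some $y$. Thus the
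first form of (D) implies the second. If the second holds, then $\ev_y$ is onto for some $y$, so
$\ev_x$ is onto for general $x$. Therefore $\ev_{x,y}$ is onto for some pair, and hence for a general
pair.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The other two theorems come from
\eqref{eq:curve}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We saw that $f$ contracts all curves in the fibres of $\lambda_\St$. These fibres are connected and
projective, so $f$ is constant on them, and $f=\varphi\circ\lambda_\St$ for a map of sets
$\varphi\colon S\to Y$. This map is continuous because $\lambda_\St$ is closed and surjective, and it
is a morphism because $(\lambda_\St)_*\OO_{X\times X}=\OO_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Given a surjective morphism $\pi\colon X\to W$ to a projective variety of dimension $m$, consider as
in \cite{CG} the map
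\[
\eta=(\pi\times\pi,\lambda)\colon X\times X\longrightarrow W\times W\times A.
\]
Its image has dimension $2m+\dim\lambda(F\times F')$, where $F,F'$ are two general fibres of $\pi$.
By (iii), $\eta$ is therefore generically finite onto its image if and only if
$\lambda_*[F\times F']\ne0$. As $[F']=[F]$, this is equivalent to $\dim\lambda(F\times F)=2\dim F$.

When this holds, the Stein factorisation of $\eta$ gives the required $f$, since
$\eta(\Delta_X)\cong W$. Conversely, given $f$, take $W=f(\Delta_X)$ and $\pi=f\circ\delta$. If $h$
is the pullback under $f$ of an ample class, then $\delta^*h$ comes from $W$, so by
Lemma~\ref{lem:swap} the class $h+\sigma^*h$ is a pullback under $\eta$. Thus \eqref{eq:curve} holds
for every curve contracted by $\eta$. The birational morphism $f$ contracts all these curves, so
$\eta$ is generically finite onto its image.
\end{proof}

\begin{Remark}
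Theorem~\ref{thm:main} remains true if the variety $Y$ in (A) is not required to be projective.
Indeed, choose $2n$ algebraically independent rational functions on $Y$ which are regular at the
point $f(\Delta_X)$, and let $D$ be the sum of their polar divisors on $X\times X$. Then $D$ is big
and disjoint from $\Delta_X$. By Lemma~\ref{lem:swap}, the big divisor $D+\sigma^*D$ has degree zero
on every curve contracted by $\lambda$. A big divisor has positive degree on every curve through a
general point, so (B) follows.
\end{Remark}

\begin{Remark}
Derivatives entered only in the discussion of (D). The K\"unneth formula and (i)--(iii) hold for
$\ell$-adic cohomology and its dual, so the proofs of both lemmas and of
(A)~$\Leftrightarrow$~(B)~$\Leftrightarrow$~(C) apply over any algebraically closed field, with
stabilisers given their reduced structure. A proper subvariety of a simple abelian variety $A$ has
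finite stabiliser. For such $A$, Lemma~\ref{lem:sum} therefore gives
\[
\dim(U+V)=\min(\dim U+\dim V,\,\dim A)
\]
in all characteristics. This recovers \cite[Theorem 1.1]{DM} without perverse sheaves, though not
the stronger semismallness statement \cite[Theorem 1.2]{DM}.
\end{Remark}

\begin{thebibliography}{Pod26}

\bibitem[CG25]{CG}
X.~Chen and F.~Gounelas, \emph{When is the diagonal contractible?}, arXiv:2507.21889. Numbering
refers to the version dated 6 May 2026.

\bibitem[Deb99]{Debarre}
O.~Debarre, \emph{Tores et vari\'et\'es ab\'eliennes complexes}, Cours Sp\'ecialis\'es, vol.~6,
Soci\'et\'e Math\'ematique de France, Paris, 1999.

\bibitem[DM25]{DM}
O.~Debarre and B.~Moonen, \emph{B\'ezout's theorem for abelian varieties}, arXiv:2509.14940.

\bibitem[Kle68]{Kleiman}
S.~L. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, Dix expos\'es sur la cohomologie
des sch\'emas, North-Holland, Amsterdam, 1968, pp.~359--386.

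\bibitem[LO18]{LO}
B.~Lehmann and J.~C. Ottem, \emph{Positivity of the diagonal}, Adv. Math. \textbf{335} (2018),
664--695; arXiv:1707.08659.

\bibitem[Pod26]{Podelski}
C.~Podelski, \emph{Tannakian Brill--Noether theory of nodal curves}, arXiv:2611.28722.

\bibitem[Pra93]{Prasad}
D.~Prasad, \emph{B\'ezout's theorem for abelian varieties}, Exposition. Math. \textbf{11} (1993),
465--467.

\end{thebibliography}

\end{document}
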